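\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\resF}{\mathfrak{f}}
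\newcommand{\LieL}{\mathfrak{l}}
\newcommand{\LieM}{\mathfrak{m}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\rhop}{\widetilde{\rho}}
\newcommand{\lconj}[2]{{}^{#1}#2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicities in the restriction to the derived group]{Multiplicities in the restriction to the derived group: toral supercuspidal representations and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the restriction to the derived group of every length-one toral supercuspidal representation, for every odd residual characteristic $p$. The multiplicity is a power of $p$, and it can exceed one. We then classify, over every $p$-adic field, the adjoint types for which all irreducible representations restrict to the derived group with multiplicity one. For $p\neq 2$ we compute the largest multiplicity that occurs, for every adjoint type.
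\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected reductive group over a nonarchimedean local field $F$ of residual characteristic $p$, with derived group $\G^1$, and write $G$ and $G^1$ for their groups of $F$-points. An irreducible representation $\pi$ of $G$ restricts to $G^1$ as a finite direct sum, in which all constituents have the same multiplicity $m(\pi)$. J.~Adler and D.~Prasad conjectured that $m(\pi)=1$ whenever $\G$ is quasi-split \cite[Conjecture 2.6]{AP06}. M.~Nevins \cite[Theorem 5.2]{Nev} found the decomposition, and proved $m(\pi)=1$, for toral supercuspidal representations of length one. Among her hypotheses are that $p$ is odd and exceeds the order of the centre of $\G^1$.

A.~Bourgeois \cite{Bou} extended this work to all of Yu's supercuspidal representations when $p$ does not divide the order of the Weyl group, showing that $m(\pi)$ equals a multiplicity of depth zero; see also \cite{BM}. The conjecture itself is false for unitary groups \cite{Keys,AP19}. Multiplicity one holds for symplectic and orthogonal similitude groups \cite{AP06,GT}. The multiplicities for inner forms of $\SL_n$ are expressed through Langlands parameters in \cite{HS,ABPS}, and the inner form of $\Sp_4$ is treated in \cite{Choiy}. Recently D.~Ban \cite{Ban} gave a sufficient condition for multiplicity one for discrete series of $\mathrm{GSpin}_{2n+1}$. To our knowledge, it has remained open which groups have multiplicity one, and how large the multiplicity can be.

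We first extend Nevins' theorem to all odd $p$. Theorem~\ref{T:toral} gives the full decomposition; the multiplicity is a power of $p$, and Example~\ref{E:division} shows that it need not be one. In characteristic zero we also construct supercuspidal representations of large depth from any elliptic twisted Levi subgroup, with no hypothesis on $p$ or on ramification, and show that multiplicities are preserved (Theorem~\ref{T:transfer}). For tori this gives Nevins' formula in the wild case.

Our main result is an application of this construction. Let $F$ have characteristic zero, and let $\G^1$ be simply connected and absolutely almost simple, with centre $\cZ$. We prove in Theorem~\ref{T:one} that multiplicity one holds for all irreducible representations of all groups with this adjoint type if and only if $H^1(F,\cZ)$ is cyclic, or $\G^1$ is the split group $\Sp_{2n}$, a special unitary group in an odd number of variables, or $\SL_k(D)$ for a division algebra $D$ of degree $d$ with $F^\times/F^{\times d}$ cyclic. In particular the conjecture of \cite{AP06} fails over every $p$-adic field for split groups of types $B_n$ ($n\geq3$), $D_n$ ($n\geq 4$) and $E_7$. For $p$ odd, Theorem~\ref{T:max} gives the largest multiplicity in every case; outside inner type $A$ it is at most $4$, and is attained by a supercuspidal representation. The case of an arbitrary adjoint group follows by taking products.

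Two deep results enter the proofs: the theorem of K.~Hiraga and H.~Saito \cite{HS} on inner forms of $\SL_n$, and, only for the upper bound in type $E_6$, the parameters of L.~Fargues and P.~Scholze \cite{FS}. When $p=2$ the classification is complete, but for several types we do not determine the largest multiplicity.

The paper is arranged as follows. Section~\ref{S:notation} recalls the Clifford theory we need. We treat toral representations in Section~\ref{S:toral} and twisted Levi subgroups in Section~\ref{S:weil}. Upper bounds are proved in Section~\ref{S:upper} and lower bounds in Section~\ref{S:lower}, and they are combined in Section~\ref{S:class}. We close in Section~\ref{S:remarks} with some remarks on what is left open.

\section{Notation and self-twists}\label{S:notation}

Let $\Gamma$ and $W_F$ be the absolute Galois and Weil groups of $F$, let $\resF$ be its residue field, of cardinality $q$, and fix a nontrivial character $\psi$ of $F$. Let $Z$ be the centre of $G$ and $\G_{\ad}$ the adjoint group. Representations are smooth and complex. Except in Lemma~\ref{L:cliff} and Section~\ref{S:toral}, we assume that $F$ has characteristic zero.

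Let $X$ be a finite abelian group with an alternating bicharacter $b$. Its \emph{index} is $\ind X=[X:\rad X]^{1/2}$. This is the dimension of each irreducible projective representation of $X$ with commutator $b$. It is divisible by the index of any subgroup, it divides $[X:X']$ for any cyclic subgroup $X'$, and it equals the order of $b$ if $X$ has two generators.

Let $K$ be either $G$ or a closed subgroup containing $Z$ and compact modulo $Z$. Let $H\subseteq K$ be a closed subgroup containing $K^1=K\cap G^1$. An irreducible representation $\pi$ of $K$ restricts to a finite direct sum of irreducible representations of $H$ \cite{Sil,Hen}, with a common multiplicity $m_H(\pi)$. Let $X_H(\pi)$ be the group of characters $\chi$ of $K/H$ with $\chi\pi\cong\pi$. Choose isomorphisms $I_\chi\colon\chi\pi\to\pi$, and define an alternating bicharacter by
$$
I_\chi I_{\chi'}=b_\pi(\chi,\chi')\,I_{\chi'}I_\chi .
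$$
We omit $H$ from the notation when $H=K^1$. A character of $G/G^1$ \emph{fixes} $\pi$ if its restriction to $K$ lies in $X(\pi)$. The following is standard; see \cite[Chapter 2]{HS}.

\begin{lemma}\label{L:cliff}
\begin{enumerate}[(a)]
\item We have $\dim\End_H(\pi)=|X_H(\pi)|$ and $m_H(\pi)=\ind X_H(\pi)$.
\item Let $H\subseteq H'\subseteq K$ and let $\pi'$ be a constituent of $\Res_{H'}\pi$. Then $m_{H'}(\pi)$ and $m_H(\pi')$ divide $m_H(\pi)$. The elements of $X_H(\pi)$ orthogonal to $X_{H'}(\pi)$ restrict to elements of $X_H(\pi')$, and $b_{\pi'}=b_\pi$ on them.
\item If $K$ is open and $\pi=\cind_K^G\rho$ is irreducible, then the characters fixing $\rho$ also fix $\pi$, and $b_\pi=b_\rho$ on them.
\end{enumerate}
\end{lemma}

\begin{proof}
The $I_\chi$ span the eigenspaces for the conjugation action of $K/H$ on $\End_H(\pi)$, which is therefore a twisted group algebra of $X_H(\pi)$. This gives (a). The divisibility in (b) follows by restricting in stages. If $\chi$ is orthogonal to $X_{H'}(\pi)$, then $I_\chi$ commutes with $\End_{H'}(\pi)$ and so preserves $\pi'$. For (c), induce the operators $I_\chi$.
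\end{proof}

\begin{definition}
Let $\mm(\G_{\ad})$ be the largest value of $m_H(\pi)$, taken over all connected reductive groups $\G$ with this adjoint group, all closed subgroups $H\supseteq G^1$ of $G$, and all irreducible representations $\pi$ of $G$. We call $\G$ \emph{full} if $\G^1$ is simply connected and $G\to\G_{\ad}(F)$ is onto.
\end{definition}

Let $P\supseteq Q$ be the weight and root lattices, and let $\cZ$ be the centre of the simply connected group. If $\G$ is full then $G/ZG^1=H^1(F,\cZ)$, whose dual is $H^1(F,P/Q)$. Every simply connected $\G^1$ is the derived group of the full group $(\G^1\times\T_0)/\cZ$, where $\T_0$ is the induced torus with character group $\Z[P/Q]$. The automorphisms of $\G^1$ extend to this group.

If $\G'$ is full and $\G$ has the same derived group, then both embed in $\widetilde\G=(\G\times Z(\G'))/\cZ$, and
\begin{equation}\label{E:tilde}
\widetilde G=Z(\widetilde G)\,G'.
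\end{equation}
Thus the irreducible representations of $\widetilde G$ are the extensions of those of $G'$, with the same $X$ and $b$.

\begin{lemma}\label{L:full}
The number $\mm(\G_{\ad})$ is the largest value of $m(\pi)$ on any one full group. Its square divides $|H^1(F,\cZ)|$, and it is $1$ if this group is cyclic. If $\G_{\ad}=\prod\Res_{F_i/F}\G_i$, then $\mm(\G_{\ad})=\prod\mm(\G_i)$.
\end{lemma}

\begin{proof}
Inflating to a $z$-extension, we may assume that $\G^1$ is simply connected. Each irreducible representation of $G$ occurs in one of $\widetilde G$, so the first claim follows from \eqref{E:tilde} and Lemma~\ref{L:cliff}(b). The second follows from Lemma~\ref{L:cliff}(a), and the third by using a product of full groups.
\end{proof}

\section{Toral supercuspidal representations of length one}\label{S:toral}

In this section $p$ is odd, $F$ has any characteristic, and $\G$ is not a torus.

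\subsection{The datum}
Let $\T$ be an elliptic maximal torus, split over a tame extension $E$, and let $y$ be its point in the reduced building. Let $\phi$ be a character of $T$ of depth $r>0$. Its restriction to $T_r$ is realized by an element of $\mathfrak t^*_{-r}$, which after rescaling and reduction gives $\xi\in X^*(\T)\otimes\overline\resF$. We assume that $\phi$ is generic in the sense of \cite[\S8]{Yu}: $\xi$ is nonzero on every coroot and has trivial stabilizer in the Weyl group. We omit the twist by a character of $G$ allowed in \cite{Nev}, since it merely twists each constituent.

We recall the construction from \cite[\S4.2]{Nev}. Let $J(E)$ and $J_+(E)$ be generated by $\T(E)_r$ and by the root subgroups of depth $r/2$ and $(r/2)+$ at $y$, respectively. Then $\xi$ defines a character $\widehat\phi$ of $J_+(E)$, trivial on the root subgroups. Set $\cW(E)=J(E)/J_+(E)$, which may be zero. The Heisenberg group $\cH(E)=J(E)/\ker\widehat\phi$ has a special isomorphism onto $\cW(E)\times\mathbb F_p$ that carries each root subgroup into $\cW(E)\times\{0\}$. This restricts to a special isomorphism $\cH\to\cW\times\mathbb F_p$ on the image $\cH$ of $J=J(E)\cap G$. Pulling back the Heisenberg--Weil representation of $\Sp(\cW)\ltimes\cH$ gives a representation $\omega$ of $T\ltimes J$. With $\rho(tj)=\phi(t)\omega(t,j)$, the representation $\pi=\cind_{TJ}^G\rho$ is irreducible and supercuspidal \cite{Adl,Yu}.

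Set $S=T\cap G^1$, $J^1=J\cap G^1$, and
$$
N=\{n\in N_G(\T)\mid \lconj{n}{\phi}=\phi\text{ on }S\},\qquad \tau=\Ind_T^N\phi .
$$

\begin{lemma}\label{L:N}
The group $N/T$ is an elementary abelian $p$-group, and is trivial if $p$ does not divide the order of the centre of $\G^1$. Moreover $\tau$ is irreducible and $N\cap J\subseteq T$.
\end{lemma}

\begin{proof}
Let $\mathbb S=\T\cap\G^1$. For $n\in N$ the element $n\xi-\xi$ vanishes in $X^*(\mathbb S)\otimes\overline\resF$. It therefore lies in $X^*(\T/\mathbb S)\otimes\overline\resF$, on which the Weyl group acts trivially. Hence $n\mapsto n\xi-\xi$ is a homomorphism, and by genericity its kernel is $T$. Its values lie in the image of $Q\otimes\overline\resF$, which injects into $X^*(\mathbb S)\otimes\overline\resF$ when $p\nmid[X^*(\mathbb S):Q]$. The stabilizer of $\phi$ in $N$ fixes $\xi$, and so does $N\cap J$, since $J$ acts trivially on $G_{y,r}/G_{y,r+}$. Thus both lie in $T$.
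\end{proof}

\begin{lemma}\label{L:extend}
We have $J=T_rJ^1$, and the restriction of $\omega$ to $T\ltimes J^1$ extends to $N\ltimes J^1$.
\end{lemma}

\begin{proof}
The group $J$ maps into $(\G/\G^1)(F)_r$, onto which $T_r$ surjects by \cite[Lemma 3.1.3]{Kal}. So $J=T_rJ^1$. Since $\xi$ is nonzero on coroots, $\phi$ is nontrivial on $S_r$. Thus $J^1$ maps onto $\cH$, and likewise over $E$. The group $N$ fixes $y$, permutes the root subgroups, and preserves $\widehat\phi$ on $J_+(E)\cap\G^1(E)$. It therefore acts on $\cH(E)$ and $\cH$, trivially on their centres. Two special isomorphisms differ by a homomorphism $\cW(E)\to\mathbb F_p$, and the root subgroups generate $\cW(E)$. So ours is the only one carrying the root subgroups into $\cW(E)\times\{0\}$, and it is $N$-equivariant. Hence $N$ acts on $\cH$ through $\Sp(\cW)$, and we may pull back the Heisenberg--Weil representation to $N\ltimes J^1$.
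\end{proof}

\subsection{The decomposition}
We continue to write $\omega$ for this extension.

\begin{theorem}\label{T:toral}
Write $\Res_{N^1}\tau\cong m(\tau_1\oplus\dots\oplus\tau_k)$, with the $\tau_i$ irreducible and inequivalent, and set $\pi_i=\cind_{N^1J^1}^{G^1}(\tau_i\otimes\omega)$. Then
$$
\Res_{G^1}\pi\cong m\bigoplus_{\gamma\in G/NG^1}\ \bigoplus_{i=1}^k\lconj{\gamma}{\pi_i},
$$
and the $\lconj{\gamma}{\pi_i}$ are irreducible and pairwise inequivalent. In particular $m(\pi)=m$ divides $[N:T]$ and is a power of $p$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:N} and~\ref{L:extend}, the representation $\Ind_{TJ^1}^{NJ^1}\rho$ pulls back to $\tau\otimes\omega$ on $N\ltimes J^1$. Inducing in stages and applying Mackey theory gives the displayed isomorphism.

Let $\chi$ be a character of $G/G^1$. By \cite[Corollary 6.10]{HM}, whose technical hypothesis is removed in \cite[\S3.5]{Kal}, we have $\chi\pi\cong\pi$ if and only if $\chi\phi=\lconj{n}{\phi}$ on $T$ for some $n\in N_G(\T)$. Such an $n$ lies in $N$, so this says exactly that $\chi$ fixes $\tau$. By Lemma~\ref{L:cliff}(a),
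$$
\dim\End_{G^1}(\pi)=[G:NG^1]\,|X(\tau)|=[G:NG^1]\,km^2 .
$$
The dimension would be larger if some $\lconj{\gamma}{\pi_i}$ were reducible, or if two of them were equivalent.
\end{proof}

Under the hypotheses of \cite{Nev} we have $N=T$, and we recover \cite[Theorem 5.2]{Nev}. Its conclusion does not hold for all odd $p$.

\begin{example}\label{E:division}
Let $G=D^\times$, with $D$ a division algebra of degree $p$, and let $T=E^\times$ with $E/F$ unramified of degree $p$. Let $\gamma$ generate the Galois group of $E/F$, and let $\chi$ be a character of $F^\times$ of order $p$ and depth one. Then $\chi\circ N_{E/F}$ is trivial on $F^\times T_{1+}$, so it equals $\lconj{\gamma}{\phi}/\phi$ for a character $\phi$ of $T/T_{1+}$. For $0<i<p$ the character $\lconj{\gamma^i}{\phi}/\phi=\chi^i\circ N_{E/F}$ has depth one, so $\phi$ is generic. Here $N=N_G(\T)$, and comparing valuations of reduced norms gives $N^1=S$. Thus $\Res_{N^1}\tau$ is $p$ copies of one character, and $m(\pi)=p$.
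\end{example}

\section{On twisted Levi subgroups and Weil representations}\label{S:weil}

Let $\LL\subseteq\G$ be an elliptic twisted Levi subgroup, that is, the centralizer of a torus, with $Z(\LL)/Z(\G)$ anisotropic. We assume nothing about $p$ or about ramification. Let $K_L\supseteq Z$ be an open subgroup of $L$, compact modulo $Z$, and let $\rho$ be a representation of $K_L$ such that $\cind_{K_L}^L\rho$ is irreducible. The construction below follows the pattern of \cite{Howe,Adl,Yu}, with the Weil representation over $F$ in place of the one over $\mathbb F_p$. In the tame case the equality of multiplicities is due to Bourgeois \cite{Bou}.

\subsection{The Weil representation}
Choose a nondegenerate invariant symmetric form $\beta$ on $\mathfrak g$, and a central element $Y$ of $\LieL$ whose centralizer is $\LL$. Write $\mathfrak g=\LieL\oplus\LieM$, with $\LieM=\LieL^\perp$. Then $\langle u,v\rangle=\beta(Y,[u,v])$ is a symplectic form on $\LieM$. Let $(\omega,\cS)$ be the smooth Heisenberg representation, so that
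$$
\omega(u)\omega(v)=\psi(\tfrac12\langle u,v\rangle)\,\omega(u+v).
$$
Group the weights of $Z(\LL)^\circ$ on $\LieM$ into orbits under $\Gamma\times\{\pm1\}$. This gives an orthogonal decomposition of $\LieM$. On each piece, $L$ either preserves two complementary Lagrangians, or acts by isometries of a skew-hermitian form, relative to a quadratic extension of finite extensions of $F$, whose trace is $\langle\ ,\ \rangle$. The metaplectic extension by $\C^\times$ splits over general linear and unitary groups \cite[Chapter 3]{MVW}, \cite{Kud}. So there is a smooth representation $\omega$ of $L$ on $\cS$ with $\omega(g)\omega(u)\omega(g)^{-1}=\omega(gu)$.

Choose $K_L$-stable lattices $\LieL_0\subset\LieL$ and $\Lambda_+\subset\LieM$. We take $\Lambda_+$ so small that $\psi(\frac12\langle\Lambda_+,\Lambda_+\rangle)=1$ and that the finite-dimensional space $\cS^{\Lambda_+}$ of fixed vectors is nonzero. Let $\Lambda\supseteq\Lambda_+$ be the annihilator of $\Lambda_+$ under $\psi(\langle\ ,\ \rangle)$. For $g\in L$, let $e_g$ be the averaging projection onto $\cS^{g\Lambda_+}$.

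\begin{lemma}\label{L:lattice}
Every linear map $\cS^{\Lambda_+}\to\cS^{g\Lambda_+}$ that commutes with $\omega(\Lambda\cap g\Lambda)$ is a multiple of $e_g$. In particular $\cS^{\Lambda_+}$ is irreducible under $\omega(\Lambda)$.
\end{lemma}

\begin{proof}
Since $\cS$ is irreducible, the density theorem shows that the operators $e_g\omega(v)e_1$, for $v\in\LieM$, span all such linear maps. Conjugation by $\omega(u)$, for $u\in\Lambda\cap g\Lambda$, multiplies $e_g\omega(v)e_1$ by $\psi(\langle u,v\rangle)$. So the invariant maps are spanned by those with $v\in g\Lambda_++\Lambda_+$, and these are multiples of $e_ge_1$.
\end{proof}

\subsection{The construction of $\rhop$}
Let $t$ be a sufficiently large power of $p$. The Campbell--Hausdorff formula reads
\begin{equation}\label{E:CH}
\exp(tx)\exp(tx')=\exp t\bigl(x+x'+\tfrac t2[x,x']+O(t^2)\bigr)
\end{equation}
for $x,x'\in\LieL_0\oplus\Lambda$, uniformly in $t$. Hence $J=\exp t(\LieL_0\oplus\Lambda)$ and $J_+=\exp t(\LieL_0\oplus\Lambda_+)$ are compact open subgroups normalized by $K_L$. For $a\in\LieL_0$ and $u\in\Lambda$, define an operator on $\cS^{\Lambda_+}$ by
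$$
\kappa(\exp t(a+u))=\psi(t^{-1}\beta(Y,a))\,\omega(u).
$$
This is a representation of $J$. Indeed, in \eqref{E:CH} the $\LieM$-component of the last two terms is $O(t)$ and so does not affect $\omega$ on $\cS^{\Lambda_+}$, while their $\LieL$-component contributes the scalar $\psi(\frac12\langle u,u'\rangle)$. The group $J_+$ acts by the character $\theta(\exp x)=\psi(t^{-2}\beta(Y,x))$.

For $t$ large we have $J\subseteq ZG^1$, and $L\cap J=\exp t\LieL_0$ lies in $K_L$ and acts trivially in both $\rho$ and $\cS^{\Lambda_+}$. Since $\beta(Y,\cdot)$ vanishes on $[\LieL,\LieL]$, the restriction of $\theta$ to $L\cap J$ comes from an open subgroup of $(\LL/\LL_{\der})(F)$. Extend it to a character $\phi$ of $L$. Then
$$
\rhop(kj)=\phi(k)\rho(k)\otimes\omega(k)\kappa(j)\qquad(k\in K_L,\ j\in J)
$$
is a well-defined representation of $K=K_LJ$, irreducible by Lemma~\ref{L:lattice}.

\begin{proposition}\label{P:intertwine}
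Let $\chi$ be a character of $G/ZG^1$. If $g\in G$ intertwines $\chi\rhop$ with $\rhop$, then $JgJ$ contains an element of $L$ that intertwines $\chi\rho$ with $\rho$.
\end{proposition}

\begin{proof}
As $\chi$ is trivial on $J$, the element $g$ intertwines $\theta$. Let $*$ denote the dual lattice for $\psi\circ\beta$, taken in $\LieL$ or $\LieM$; then $\Lambda_+^*=[Y,\Lambda]$. Dualizing the intertwining condition shows that the set
$$
\mathcal Y=Y+t(\LieL_0^*\oplus[Y,\Lambda])
$$
meets $\Ad(g)\mathcal Y$. For $u\in\Lambda$ and $a\in\LieL_0^*$ we have
$$
\Ad(\exp tu)(Y+ta)=Y+t\bigl(a+[u,Y]+O(t)\bigr),
$$
where the error is a power series in $(u,a)$ whose coefficients are $O(t)$. By Hensel's lemma, every element of $\mathcal Y$ is $J$-conjugate to an element of $Y+t\LieL_0^*$. Changing $g$ within $JgJ$, we may thus assume that $\Ad(g)x=x'$ for some $x,x'\in\LieL$ close to $Y$.

Over $\overline F$, the semisimple parts of $x$ and $x'$ are $\LL$-conjugate to elements $x_0$ and $x_0'$ of a fixed Cartan subalgebra of $\LieL$, and these are again close to $Y$. An element of the Weyl group carrying $x_0$ to $x_0'$ must fix $Y$, and so belongs to the Weyl group of $\LL$. The centralizer of $x_0$ is connected and contained in $\LL$. Therefore $g\in L$.

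Now use $\omega(g)$ to realize $\lconj{g}{\rhop}$ on $\lconj{g}{\rho}\otimes\cS^{g\Lambda_+}$. An intertwining operator commutes with $\exp t(\Lambda\cap g\Lambda)$, so by Lemma~\ref{L:lattice} it has the form $f\otimes e_g$. Since $e_g$ commutes with $\omega(K_L\cap\lconj{g}{K_L})$, the map $f$ intertwines $\chi\rho$ with $\lconj{g}{\rho}$ on this group.
\end{proof}

\begin{theorem}\label{T:transfer}
The representation $\pi=\cind_K^G\rhop$ is irreducible and supercuspidal. The characters of $G/G^1$ that fix $\rho$ also fix $\rhop$ and $\pi$, and $b_\pi=b_\rho$ on them. If $K_L=L$, then they exhaust $X(\pi)$, and $m(\pi)=m(\rho)$.
\end{theorem}

\begin{proof}
Only the elements of $K_L$ intertwine $\rho$ in $L$. By Proposition~\ref{P:intertwine} with $\chi=1$, only those of $K$ intertwine $\rhop$, which gives the first claim. A character fixing $\rho$ is trivial on $ZG^1\supseteq J$, and $I_\chi\otimes1$ is an isomorphism $\chi\rhop\to\rhop$. Lemma~\ref{L:cliff}(c) gives the second claim. If $\chi\in X(\pi)$, then some $g$ intertwines $\chi\rhop$ with $\rhop$, so when $K_L=L$ the proposition shows that $\chi$ fixes $\rho$. The restriction map $X(\pi)\to X(\rho)$ is then onto and preserves $b$, so the indices agree.
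\end{proof}

\begin{corollary}\label{C:wild}
If $\LL=\T$ is any elliptic maximal torus and $K_L=T$, then
$$
\Res_{G^1}\pi\cong\bigoplus_{\gamma\in G/TG^1}\lconj{\gamma}{\bigl(\cind_{K^1}^{G^1}\rhop\bigr)},
$$
and the summands are irreducible and inequivalent.
\end{corollary}

\begin{proof}
Apply Mackey theory, and note that $|X(\pi)|=[G:TG^1]$.
\end{proof}

\section{Upper bounds on the multiplicity}\label{S:upper}

\subsection{Inner forms of $\SL_n$}
Let $G=\GL_k(D)$, where $D$ is a central division algebra of degree $d$. Let $\pi$ be irreducible, with Langlands parameter $\varphi=\bigoplus\varphi_j$. Here the $\varphi_j$ are irreducible representations of $W_F\times\SL_2(\C)$ whose dimensions $n_j$ are divisible by $d$. We use the following result \cite[Lemma 12.5]{HS}, \cite[\S3]{ABPS}. The group $X(\pi)$ is the group $X(\varphi)$ of characters $\chi$ admitting an isomorphism $s_\chi\colon\chi\varphi\to\varphi$. Moreover $b_\pi(\chi,\chi')$ is the value at $[s_\chi,s_{\chi'}]$ of a character of order $d$ of the component group of the centralizer of $\varphi$ in $\SL_{kd}(\C)$. Explicitly, if this commutator acts on $\varphi_j$ by a scalar $z_j$, then
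\begin{equation}\label{E:HS}
b_\pi(\chi,\chi')=\prod_j z_j^{\,\epsilon n_j/d},
\end{equation}
where $\epsilon$ is an integer prime to $d$ that depends only on $D$.

\begin{lemma}\label{L:heis}
Let $e$ divide $d$, and let $X\cong(\Z/e)^2$ be a group of characters of $F^\times$. There is an irreducible representation $\sigma$ of $D^\times$ with $X(\sigma)=X$ and $b_\sigma$ nondegenerate. Its contragredient has the same $X$ and the inverse bicharacter.
\end{lemma}

\begin{proof}
The dual of $X$ is a quotient of $\Gamma$, and it has an irreducible projective representation of dimension $e$. By Tate's theorem \cite[\S6]{Ser} this lifts to a representation $\varphi_e$ of $\Gamma$. Then $X(\varphi_e)=X$, and the $s_\chi$ have nondegenerate commutator. Tensor $\varphi_e$ with the irreducible representation of $\SL_2(\C)$ of dimension $d/e$, and apply \eqref{E:HS}. For the contragredient, use the inverse transposes of the $I_\chi$.
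\end{proof}

\begin{proposition}\label{P:A}
For $\G^1=\SL_k(D)$ we have $\mm(\G_{\ad})=d_p\gcd(d,q-1)$, where $d_p$ is the largest power of $p$ dividing $d$.
\end{proposition}

\begin{proof}
Set $e=d_p\gcd(d,q-1)$. We first show that $m(\pi)$ divides $d$. Fix a prime $\ell$, with valuation $v$, and let $X$ be the Sylow $\ell$-subgroup of $X(\pi)$. Group the $\varphi_j$ into $X$-orbits, and let $j$ run over a set of representatives. Let $X_j$ be the stabilizer of $\varphi_j$, and let $c_j\in H^2(X_j,\C^\times)$ be the class of its intertwining operators. By Clifford theory $|X_j|$ divides $n_j^2$. Identify cohomology classes with alternating bicharacters. We may choose the $s_\chi$ to permute the summands within each orbit, and Shapiro's lemma then turns \eqref{E:HS} into
$$
b_\pi|_X=\prod_j\cor_{X_j}^X(c_j)^{\epsilon n_j/d}.
$$

Suppose $b_\pi|_X$ has order $\ell^a>1$, and let $X'$ be generated by a pair on which it attains this order. Then $(\ind X)^2\leq\ell^{2a}[X:X']$. Some factor $j$ has order at least $\ell^a$ on $X'$. By the double coset formula, its restriction to $X'$ is the corestriction of $c_j|_{X'\cap X_j}$, raised to the power $\epsilon[X:X_jX']\,n_j/d$. The square of the order of $c_j|_{X'\cap X_j}$ divides $|X'\cap X_j|$. Hence
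$$
2a\leq v(|X'\cap X_j|)-v(|X_j|)-2v([X:X_jX'])+2v(d)\leq 2v(d)-v([X:X']).
$$
Thus $\ind X$ divides $d$, and so does $m(\pi)$. The prime-to-$p$ part of $X(\pi)$ has a cyclic subgroup of index dividing $q-1$, formed by the unramified characters. Therefore $m(\pi)$ divides $e$.

Conversely, choose $\chi$ unramified of order $ek$, and $\chi'$ of order $e$ whose restriction to the units also has order $e$. Let $\varphi_0$ be the parameter given by Lemma~\ref{L:heis} for $\langle\chi^k,\chi'\rangle$, and set $\varphi=\bigoplus_{i=0}^{k-1}\chi^i\varphi_0$. Let $s_{\chi'}$ act by the same operator on every summand. Let $s_\chi$ shift the summands cyclically, using the intertwining operator for $\chi^k$ once. Their commutator is a scalar of order $e$ on one summand and is trivial on the others. By \eqref{E:HS}, $e$ divides $m(\pi)$.
\end{proof}

\subsection{Contragredients}
The use of dualizing involutions in this problem goes back to \cite{AP06}.

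\begin{proposition}\label{P:MVW}
Let $\G^1$ be $\SU(V)$ for a hermitian space $V$, or $\Spin(V)$ for a quadratic space of dimension congruent to $2$ modulo $4$. Then $b_\pi^2=1$ for every irreducible representation $\pi$ of a full group.
\end{proposition}

\begin{proof}
There is an automorphism $\delta$ of $\mathrm U(V)$, respectively $\mathrm{GSpin}(V)$, which inverts $\cZ$ and carries each irreducible representation to its contragredient, up to a twist trivial on $G^1$; see \cite[Chapter 4, II.1]{MVW} and \cite[Theorem 1.2]{ET}. Extend $\delta$ from $\G^1$ to the full group $(\G^1\times\T_0)/\cZ$. Then $\pi^\delta$ and $\pi^\vee$ share a constituent on $G^1$, so they differ by a character and have the same bicharacter. As $\delta$ acts on $G/ZG^1$ by inversion, $b_{\pi^\delta}=b_\pi$. On the other hand $b_{\pi^\vee}=b_\pi^{-1}$.
\end{proof}

\subsection{Groups of type $E_6$}
Let $A$ and $B$ be commuting subgroups of the complex adjoint group of type $E_6$. Taking commutators in the simply connected cover gives a pairing $c\colon A\times B\to\mu_3\cong\mathbb F_3$.

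\begin{lemma}\label{L:rank}
The pairing $c$ has rank at most $3$.
\end{lemma}

\begin{proof}
Replace $A$ and $B$ by their Zariski closures, then by finite subgroups meeting every component \cite[Lemme 5.11]{BS}, and then by Sylow $3$-subgroups of these. The rank is unchanged. Now $AB$ is a finite $3$-group, so it normalizes a maximal torus \cite[II.5.16]{SS}. A Sylow $3$-subgroup of the Weyl group is $\Z/3\wr\Z/3$, and it stabilizes a subsystem $3A_2$. Let $M$ be the corresponding subgroup, and set $A_0=A\cap M$ and $B_0=B\cap M$. These have index $1$ or $3$, and the elements outside $M$ permute its three factors cyclically.

We have $M=\SL_3^3/\{(z_i)\in\mu_3^3\mid z_1z_2z_3=1\}$, and its preimage in the simply connected group is $\SL_3^3$ modulo the diagonal $\mu_3$. Commutators in the three factors thus give pairings $c_i$ on $A_0\times B_0$ with
$$
c_1+c_2+c_3=0,\qquad c=c_1-c_2 .
$$
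Each $c_i$ has rank at most $2$, because $3\times3$ matrices that transform under $B_0$ by distinct characters are linearly independent.

Suppose $A=A_0$ and $B=B_0$. If $c$ had rank $4$, then $c_1$ and $c_2$ would have independent row spaces and independent column spaces, and $c_3$ would have rank $4$ as well.

Suppose next that there is some $a\in A\setminus A_0$. Conjugation by $a$ fixes $B_0$ pointwise, normalizes $A_0$ and permutes the $c_i$. So the $c_i$ have the same kernel in $B_0$, and $c$ has rank at most $2$ on $A_0\times B_0$. This settles the case $B=B_0$, and by symmetry the case $A=A_0$. If also $B\neq B_0$, then the $c_i$ have the same kernel in $A_0$. The quotient of $A_0$ by this kernel has dimension at most $2$, and $a$ acts on it unipotently. Since $c(x,y)=c_1((1-a^{\pm1})x,y)$, the rank on $A_0\times B_0$ is at most $1$, and the total rank is at most $3$.
\end{proof}

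\begin{proposition}\label{P:E6}
If $\G_{\ad}$ is of type $E_6$, then $\mm(\G_{\ad})\leq3$.
\end{proposition}

\begin{proof}
Let $\G$ be full. By \cite[Theorem I.9.6]{FS}, each irreducible $\pi$ has a semisimple parameter $\varphi\colon W_F\to{}^LG$, and this assignment is compatible with twisting by characters of $G/G^1$. Let $A$ be the centralizer of $\varphi$ in $\widehat G_{\ad}$. Taking commutators with $\varphi$ gives maps
$$
A\to H^1(W_F,Z(\widehat G_{\mathrm{sc}}))\to H^1(W_F,Z(\widehat G)),
$$
and the image of the composite contains $X(\pi)$. Let $E/F$ be the extension of degree at most $2$ over which $\G^1$ becomes of inner type. The middle group injects into $\Hom(W_E,\mu_3)$. Apply Lemma~\ref{L:rank}, with $B$ the image of $W_E$ in $\widehat G_{\ad}$. We obtain $m(\pi)^2\leq|X(\pi)|\leq27$, and $m(\pi)$ is a power of $3$.
\end{proof}

\section{Supercuspidal representations with higher multiplicity}\label{S:lower}

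In this section $\G$ is full and $\G^1$ is absolutely almost simple, with absolute root system $\Phi$. We look for twisted Levi subgroups to which Theorem~\ref{T:transfer} applies.

\subsection{Twisted Levi subgroups}
Let $\Sigma\subset\Phi$ be a Levi subsystem, with weight and root lattices $P_\Sigma\supseteq Q_\Sigma$. Let $U$ be the orthogonal complement of $\Sigma$ in $P\otimes\Q$, and set
$$
C=P_\Sigma/Q_\Sigma,\qquad C_0=(P\cap P_\Sigma)/Q_\Sigma .
$$
Then $C_0$ embeds in $P/Q$. An \emph{elliptic action} is a continuous homomorphism $\Gamma\to\mathrm{Aut}(\Phi)$ which lifts the action of $\Gamma$ on the Dynkin diagram, preserves a base of $\Sigma$, and has $U^\Gamma=0$. Recall that the inner twists of a quasi-split adjoint group are classified by the characters of $(P/Q)^\Gamma$ \cite[Theorem 1.2]{Kot}. We call the character $h_\G$ attached to $\G$ its \emph{Tits class}. For $\SL_1(D)$ it is the invariant of $D$.

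\begin{lemma}\label{L:levi}
Fix an elliptic action, and a character $h$ of $C^\Gamma$ that agrees with $h_\G$ on $C_0^\Gamma$. Then $\G$ has an elliptic twisted Levi subgroup $\LL$ with root system $\Sigma$, with the given Galois action on $\Sigma$ and $P/Q_\Sigma$, and with Tits class $h$.
\end{lemma}

\begin{proof}
By \cite{Rag}, the quasi-split inner form $\G^*$ of $\G_{\ad}$ has a maximal torus with the given Galois action. Together with $\Sigma$ it determines a twisted Levi subgroup $\LL^*$, which is elliptic, and is quasi-split because a base of $\Sigma$ is preserved. By \cite[Theorem 1.2]{Kot} and its functoriality \cite{Bor}, the set $H^1(F,\LL^*)$ is dual to the finite group $((P_\Sigma\oplus U)/Q)^\Gamma$. Its maps to $H^1(F,\G^*)$ and $H^1(F,\LL^*_{\ad})$ are given by restriction to the subgroups $(P/Q)^\Gamma$ and $C^\Gamma$. These subgroups meet in $C_0^\Gamma$, so $h_\G$ and $h$ have a common extension. Twist the inclusion $\LL^*\subseteq\G^*$ by the corresponding cocycle, and take the preimage in $\G$.
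\end{proof}

For $\mathcal X\in\{P,Q\}$, let $R(\mathcal X)$ be the image of $H^1(F,\mathcal X/Q_\Sigma)$ in $H^1(F,C)$. We have $\mathcal X/Q_\Sigma\subseteq C\oplus U$, and $H^1(F,U)=0$. So $R(\mathcal X)$ consists of the classes of the cocycles $\chi$ for which some $u\in U$ satisfies
\begin{equation}\label{E:R}
\chi(\gamma)+\gamma u-u\in\mathcal X/Q_\Sigma\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
The group $\LL_{\der}$ is simply connected. Let $\LL'$ be a full group with this derived group, so that $H^1(F,C)$ is the group of characters of $L'/Z(L')L_{\der}$.

\begin{proposition}\label{P:criterion}
Let $\sigma=\cind_{K'}^{L'}\rho$ be irreducible, with $K'$ open and compact modulo the centre, which it contains. Let $X\subseteq R(P)$ be a group of characters fixing $\rho$. Assume either that $R(Q)=0$, or that $K'=L'$ and $X$ is orthogonal to $X(\sigma)\cap R(Q)$. Then $G$ has an irreducible supercuspidal representation $\pi=\cind_K^G\rhop$, and a group of characters fixing $\rhop$ whose index equals $\ind X$. In particular $\ind X$ divides $m(\pi)$.
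\end{proposition}

\begin{proof}
The centres of $\LL\cap\G^1$ and $\LL/Z(\G)$ have character groups $P/Q_\Sigma$ and $Q/Q_\Sigma$. The image in $\LL_{\ad}(F)$ of the $F$-points of either group is the kernel of the connecting map to $H^1$ of its centre. This map factors through $H^1(F,Z(\LL_{\der}))$. By Tate duality, the annihilators in $H^1(F,C)$ of the two images are $R(P)$ and $R(Q)$. As $\G$ is full, the second image is that of $L$.

Extend $\sigma$ to the group $\widetilde L=Z(\widetilde L)L'\supseteq L$ of \eqref{E:tilde}. If $R(Q)=0$, then $\widetilde L=Z(\widetilde L)L$. So $\sigma$ remains irreducible on $L$, and is induced from $K_L=L\cap Z(\widetilde L)K'$. In the other case take $K_L=L$, and any constituent of $\Res_L\sigma$; Lemma~\ref{L:cliff}(b) applies with $H'=Z(\widetilde L)L$. In both cases we obtain a representation of $K_L$ fixed by $X$, with the same bicharacter on $X$. The elements of $X$ are trivial on $L\cap G^1$, so they extend to characters of $G/G^1$. Apply Theorem~\ref{T:transfer} to the group of all such extensions.
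\end{proof}

\subsection{Some elliptic actions}
We use the usual coordinates for classical root systems, and regard quadratic characters also as elements of $H^1(F,\Z/2)$. Let $\eta_1,\eta_2$ be distinct nontrivial quadratic characters, and set $X_0=\langle\eta_1,\eta_2\rangle$.

A \emph{block} is an action of $\Gamma$ on $\Q^k$ by signed permutations that is transitive on the coordinate axes and has no nonzero fixed vector. Its \emph{sign character} records the parity of the number of sign changes. In the \emph{standard action} on $\Q^{2k}$, the group $\Gamma$ acts on each of $k$ coordinate planes by $\eta_1$ on $(1,1)$ and by $\eta_2$ on $(1,-1)$. This is a sum of blocks with trivial sign character. The vectors
$$
x_1=\tfrac12(1,1,\dots,1,1),\qquad x_2=\tfrac12(1,-1,\dots,1,-1)
$$
transform by $\eta_1$ and $\eta_2$.

\begin{lemma}\label{L:R}
\begin{enumerate}[(a)]
\item Suppose $\Gamma$ fixes $\Sigma$ pointwise and $2C=0$. If $\lambda\in P$ has components $c\in C$ and $x\in U$, and $x$ transforms by a quadratic character $\eta$, then $\eta\otimes c\in R(P)$.
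\item Suppose $\Phi$ is simply laced and $\Sigma=\{\pm\alpha\}$. If for $i=1,2$ there is $y_i\in U$ transforming by $\eta_i$, with $\alpha/2+y_i\in P$, then $X_0\subseteq R(P)$ and $R(Q)=0$.
\item In a block with sign character $\delta$, suppose that $\gamma u-u\in\Z^k$ for all $\gamma$. Then the parity of the coordinate sum of $\gamma u-u$, as a function of $\gamma$, is $0$ or $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $u=-x/2$ in \eqref{E:R}. For (b), it remains to treat $R(Q)$. If $\chi(\gamma)\alpha/2+\gamma u-u\in Q$, then its inner product with $\alpha/2+y_i$ is an integer. On $\ker\eta_i$ this product is $\chi(\gamma)/2$. So $\chi$ vanishes on both kernels, which generate $\Gamma$. In (c), each coordinate axis is negated by some element of $\Gamma$, so $2u\in\Z^k$. By transitivity, $u$ lies in $\Z^k$ or in $\frac12(1,\dots,1)+\Z^k$.
\end{proof}

One group of rank two needs separate treatment. For $p$ odd, the argument is modelled on the example in \cite{AP19}.

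\begin{lemma}\label{L:C2}
Let $\G^1$ be the non-split group of type $C_2$. Then $G$ has an irreducible representation $\cind_K^G\rho$, with $K$ open and compact modulo $Z$, and two quadratic characters $\eta_1,\eta_2$ fixing $\rho$ such that $b_\rho(\eta_1,\eta_2)=-1$.
\end{lemma}

\begin{proof}
If $p=2$, choose a quadratic character $\eta_3\notin X_0$. Let $\Sigma=\{\pm2e_1\}$, and let $\Gamma$ act on $e_2$ by $\eta_3$. Then $C_0=C$, so $\LL_{\der}=\SL_1(D)$ with $D$ the quaternion division algebra, and $R(P)=H^1(F,C)$. By Lemma~\ref{L:R}(c), $R(Q)\subseteq\langle\eta_3\rangle$. Apply Proposition~\ref{P:criterion} to the representation given by Lemma~\ref{L:heis} for $X_0$.

If $p$ is odd, then by \eqref{E:tilde} we may take
$$
G=\{g\in\GL_2(D)\mid{}^t\overline g\,g=\mu(g)\in F^\times\}.
$$
The intersection $K_0$ of $G$ with $\GL_2(\mathcal O_D)$ is a maximal parahoric subgroup, with reductive quotient $\mathrm{GU}_2(\resF)$. Its normalizer is $K=\langle j\rangle K_0$, where $j$ is a uniformizer of $D$ with $j^2\in F$. Let $\resF_2/\resF$ be the quadratic extension. Then $\mathrm{GU}_2(\resF)$ is the product of its centre $\resF_2^\times$ and the subgroup $\{\det=\mu\}\cong\GL_2(\resF)$. The element $j$ acts by Galois conjugation of the entries, which on the latter subgroup is conjugation by $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

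Let $\varepsilon$ be the quadratic character of $\resF^\times$, and choose a character $\theta$ of $\resF_2^\times$ with $\theta^{q-1}=\varepsilon\circ N_{\resF_2/\resF}$. Let $\tau$ be the representation on which the centre acts by $\theta$, and $\GL_2(\resF)$ acts by the cuspidal representation attached to $\theta$. That cuspidal representation is stable under twisting by $\varepsilon\circ\det$. Hence
$$
\lconj{j}{\tau}\cong(\varepsilon\circ\mu)\tau\not\cong\tau .
$$
Inflate $\tau$ to $ZK_0$, trivially on $j^2$, and induce it to an irreducible representation $\rho$ of $K$. Then $\cind_K^G\rho$ is irreducible \cite[Proposition 6.6]{MP}. Let $\eta_1$ and $\eta_2$ be the unramified and a ramified quadratic character of $F^\times$, composed with $\mu$. Both fix $\rho$. The eigenspaces of $I_{\eta_1}$ are $\tau$ and $\lconj{j}{\tau}$, and $I_{\eta_2}$ interchanges them.
\end{proof}

\subsection{The lower bounds}

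\begin{proposition}\label{P:lower}
The group $G$ has an irreducible supercuspidal representation $\pi$ with $m(\pi)$ divisible by
\begin{enumerate}[(a)]
\item $2$, if $\G^1$ is of type ${}^2A_{2n-1}$ with $n\geq2$, $B_n$ with $n\geq3$, non-split $C_n$ with $n\geq2$, ${}^1D_n$ or ${}^2D_n$ with $n\geq4$, or $E_7$;
\item $4$, if $\G^1$ is of type ${}^1D_n$ with $n\geq4$, and either $n$ is even, or $q\equiv1\pmod4$ and $h_\G$ has order $4$;
\item $3$, respectively $2$, if $\G^1$ is of type $E_6$, respectively of triality type, and $H^1(F,\cZ)$ is not cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give $\Sigma$ and an elliptic action, and apply Lemma~\ref{L:levi} and Proposition~\ref{P:criterion}. In the first three cases $\Sigma=\{\pm\alpha\}$ and $C_0=0$. We may then take $L'=D^\times$, with $D$ the quaternion division algebra, and $\sigma$ as in Lemma~\ref{L:heis} for $X_0$. It suffices to show that $X_0\subseteq R(P)$ and $R(Q)=0$.

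\emph{Type ${}^2A_{2n-1}$.} Let $\alpha=e_1-e_2$, and let $\eta_1$ be the character by which $\Gamma$ acts on the diagram. Let $\gamma$ act as $\eta_1(\gamma)$ times the permutation that exchanges $e_1$ and $e_2$ when $\eta_1(\gamma)=-1$, and exchanges $e_{2i-1}$ and $e_{2i}$, for all $i\geq2$, when $\eta_1\eta_2(\gamma)=-1$. Then $U$ is the sum of its $\eta_1$- and $\eta_2$-eigenspaces. Lemma~\ref{L:R}(b) applies to the first fundamental weight and to $\frac12(1,-1,\dots,1,-1)$.

\emph{Type $E_7$.} The roots orthogonal to $\alpha$ form a system of type $D_6$. In its coordinates, $Q$ is generated by $\alpha$, this system, and $\alpha/2+\frac12(1,\dots,1)$. Hence $\alpha/2+e_i\in P$ for all $i$. Let $\Gamma$ act on $e_1,e_2$ by $\eta_1$ and on $e_3,\dots,e_6$ by $\eta_2$, and apply Lemma~\ref{L:R}(b).

\emph{Type ${}^2D_n$, and type ${}^1D_n$ with $n$ odd.} Let $\delta$ be the character by which $\Gamma$ acts on the diagram. We use two kinds of block. The first is the line on which $\Gamma$ acts by $\eta_2$; here put $u=\frac14$. The second is a plane $\Pi(\delta_0)$, induced from a nontrivial quadratic character of $\ker\eta_2$ whose corestriction is $\delta_0$; here put $u=(\frac12,0)$. It has sign character $\delta_0$, and it exists whenever the Hilbert symbol $(\delta_0,\eta_2)$ is trivial. In both kinds, the coordinates of $\gamma u-u$ all lie in $\Z$ if $\eta_2(\gamma)=1$, and all lie in $\frac12+\Z$ otherwise. Let $\Gamma$ act on the last $n-2$ coordinates as follows.
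\begin{itemize}
\item If $\delta\neq1$ and $n$ is odd, take $\eta_2=\delta$ and $n-2$ lines.
\item If $\delta\neq1$ and $n$ is even, take $\eta_2\neq1$ with $(\delta,\eta_2)=1$, one plane $\Pi(\delta)$, and $(n-4)/2$ planes $\Pi(1)$.
\item If $\delta=1$, take $\eta_2$ unramified, one plane $\Pi(\eta_2)$, and $n-4$ lines.
\end{itemize}
In each case the sign characters have product $\delta$ and lie in a group $\{1,\delta'\}$. Choose $\eta_1\notin\{1,\eta_2,\delta'\}$. Let $\Gamma$ fix $\alpha=e_1-e_2$ and act on $e_1+e_2$ by $\eta_1$.

Then $\eta_1\in R(P)$ by Lemma~\ref{L:R}(a) with $\lambda=e_1$, and $\eta_2\in R(P)$ by \eqref{E:R} with $u$ the sum of the vectors above. Suppose that $\chi(\gamma)\alpha/2+\gamma u-u\in Q$ for some $u\in U$ and all $\gamma$. The first two coordinates are integers, which forces $\chi\in\{0,\eta_1\}$, and their sum has parity $\chi$. By Lemma~\ref{L:R}(c), the sum of the others has parity $0$ or $\delta'$. The total is even, so $\chi=0$.

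\emph{Types $B_n$ and $C_n$.} Lemma~\ref{L:C2} treats $C_2$, so let $n\geq3$. Choose $k\in\{1,2\}$ with $k\equiv n\pmod2$. Let $\Sigma$ consist of the roots in the first $k$ coordinates, and use the standard action on the others. In type $B_n$ we have $C_0=0$, so we may take $\LL_{\der}$ non-split. Here $Q=\Z^n$ maps to zero in $C$, so $R(Q)=0$, and Lemma~\ref{L:R}(a) applied to $x_1,x_2$ gives $X_0\subseteq R(P)$. In type $C_n$ we have $C_0=C$, so $\LL_{\der}$ is non-split and $R(P)=H^1(F,C)$, while $R(Q)=0$ by Lemma~\ref{L:R}(c). For $k=1$ take $\sigma$ from Lemma~\ref{L:heis}. For $k=2$ take $\sigma$, and also $\eta_1,\eta_2$, from Lemma~\ref{L:C2}.

\emph{Type ${}^1D_n$ with $n$ even.} Let $\Sigma=\{\pm\alpha,\pm\alpha'\}$, where $\alpha=e_1-e_2$ and $\alpha'=e_3-e_4$. Let $\Gamma$ fix $\Sigma$, act on $e_1+e_2$ by $\eta_1$ and on $e_3+e_4$ by $\eta_2$, and act by the standard action on the remaining coordinates. If $n\geq6$ then $C_0=0$. If $n=4$ then $C_0$ is the diagonal of $C=(\Z/2)^2$, and after renumbering by a diagram automorphism we may assume that $h_\G$ vanishes on it. So we may take $L'=D^\times\times D^\times$.

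Apply Lemma~\ref{L:R}(a) to $e_1$, $e_3$ and $\frac12(\alpha+\alpha')+x_i$. This shows that $R(P)$ contains $(\eta_1,0)$, $(0,\eta_2)$ and both $(\eta_i,\eta_i)$, hence $X_0\times X_0$. If $(\chi,\chi')\in R(Q)$, the parity argument above gives $\chi\in\{0,\eta_1\}$, $\chi'\in\{0,\eta_2\}$ and $\chi+\chi'=0$. So $R(Q)=0$. The outer tensor square of the representation in Lemma~\ref{L:heis} gives index $4$.

\emph{Type ${}^1D_n$ with $q\equiv1\pmod4$ and $h_\G$ of order $4$.} Here $n$ is odd. Let $\Sigma$ be the system $D_3$ in the first three coordinates, and use the standard action on the others. Then $C=\Z/4$, $C_0=2C$, and $h_\G$ is nontrivial on $C_0$. So $L'=D^\times$ with $D$ of degree $4$. A class $\chi\in H^1(F,C)\cong(\Z/4)^2$ that reduces to $\eta_i$ modulo $2$ satisfies \eqref{E:R} for $P$, with $u=-x_i/2$. These classes generate, so $R(P)=H^1(F,C)$. A cocycle satisfying \eqref{E:R} for $Q$ has values in $2C$, and then vanishes by Lemma~\ref{L:R}(c). Apply Lemma~\ref{L:heis} with $e=4$.

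\emph{Type $E_6$ and triality type.} Remove the branch node from the Dynkin diagram, and in type $E_6$ also the end node adjacent to it. This gives $\Sigma=2A_2$, respectively $3A_1$; set $\ell=3$, respectively $2$. The roots in $U$ form a system $A_{\ell-1}$, which the diagram automorphisms fix pointwise. Multiply the diagram action by a character of order $\ell$ with values in the Weyl group of this system. The result is an elliptic action.

In the numbering of Bourbaki, $C_0$ is generated by $\frac13(2\alpha_1+\alpha_3-\alpha_5-2\alpha_6)$, respectively by the elements $\frac12(\alpha_i+\alpha_j)$ with $\alpha_i,\alpha_j$ simple in $\Sigma$. Thus $C_0\cong P/Q$, and $C=C_0\oplus C_1$, where $C_1$ is the orthogonal complement of $C_0$ for the inner product modulo $\Z$. The image of $Q$ in $C$ lies in $C_1$. Hence $R(P)\supseteq H^1(F,C_0)$ and $R(Q)\subseteq H^1(F,C_1)$. By hypothesis, $H^1(F,C_0)$ has a subgroup $X\cong(\Z/\ell)^2$.

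If $\G^1$ is of outer type, then $\Gamma$ permutes the components of $\Sigma$ transitively, and $C_0^\Gamma=0$. We may take $L'=D^\times$, with $D$ a division algebra of degree $\ell$ over the field of definition of a component. Lemma~\ref{L:heis} gives $\sigma$ with $X(\sigma)=X$, and this group meets $R(Q)$ trivially.

In type ${}^1E_6$, identify $C$ with $(\Z/3)^2$ so that $C_0$ is the diagonal and $C_1$ the antidiagonal. Every element of $\Z/3$ is a sum of two nonzero elements, so we may take $L'=D_1^\times\times D_2^\times$ with both $D_i$ division algebras of degree $3$. By Lemma~\ref{L:heis} there are representations $\sigma_i$ of $D_i^\times$ with $X(\sigma_i)=X$ and with the same nondegenerate bicharacter $b$. For $\sigma=\sigma_1\otimes\sigma_2$, the diagonal copy of $X$ is orthogonal to the antidiagonal one, and carries the nondegenerate bicharacter $b^2$.
\end{proof}

\section{Classification of the groups with multiplicity one}\label{S:class}

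By Lemma~\ref{L:full}, it is enough to determine $\mm(\G_{\ad})$ when the simply connected group $\G^1$ is absolutely almost simple. We assume this from now on.

\begin{theorem}\label{T:one}
Let $F$ be a finite extension of $\Q_p$, for any prime $p$. Then $\mm(\G_{\ad})=1$ if and only if one of the following holds:
\begin{enumerate}
\item $H^1(F,\cZ)$ is cyclic;
\item $\G^1=\SL_k(D)$, where $D$ has degree $d$ and $F^\times/F^{\times d}$ is cyclic;
\item $\G^1$ is the split group $\Sp_{2n}$;
\item $\G^1$ is a special unitary group in an odd number of variables.
\end{enumerate}
In all other cases outside inner type $A$, every full group has a supercuspidal representation $\pi$ with $m(\pi)>1$.
\end{theorem}

\begin{proof}
Case (1), which includes $G_2$, $F_4$ and $E_8$, is covered by Lemma~\ref{L:full}. Inner type $A$ is settled by Proposition~\ref{P:A}, since $d_p\gcd(d,q-1)=1$ exactly when $F^\times/F^{\times d}$ is cyclic. In case (3) the group $\mathrm{GSp}_{2n}$ is full, and its representations restrict with multiplicity one by \cite[Theorem 1.4]{AP06}. In case (4) the group $X(\pi)$ has odd order, so $b_\pi=1$ by Proposition~\ref{P:MVW}. Every remaining group appears in Proposition~\ref{P:lower}.
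\end{proof}

\begin{theorem}\label{T:max}
Let $F$ be a finite extension of $\Q_p$, with $p$ odd. If $\G^1=\SL_k(D)$, then $\mm(\G_{\ad})=d_p\gcd(d,q-1)$. Suppose that $\G^1$ is not of inner type $A$ and is not listed in Theorem~\ref{T:one}. Then
$$
\mm(\G_{\ad})=\begin{cases}
3&\text{in type }E_6,\\
4&\text{in type }{}^1D_n\text{ with $n$ even,}\\
4&\text{in type }{}^1D_n\text{ if }q\equiv1\!\!\pmod4\text{ and $h_\G$ has order }4,\\
2&\text{otherwise,}
\end{cases}
$$
and this value is attained by a supercuspidal representation. The statements for $\SL_k(D)$ and $E_6$ also hold for $p=2$.
\end{theorem}

\begin{proof}
In view of Propositions~\ref{P:A}, \ref{P:E6} and~\ref{P:lower}, only the upper bounds in types ${}^2A_{2n-1}$, $B$, $C$, $D$ and $E_7$ remain. When $|\cZ|$ is prime to $p$, the local Euler characteristic formula gives
$$
|H^1(F,\cZ)|=|\cZ(F)|\cdot|(P/Q)^\Gamma| .
$$
This number is $1$ in triality type and $4$ in types $B$, $C$ and $E_7$. It divides $16$ in type ${}^1D_n$. It divides $8$ in type ${}^2D_n$, and also in type ${}^1D_n$ when $n$ is odd and $q\equiv3\pmod4$. Lemma~\ref{L:full} gives the stated bound in all but two cases.

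These are type ${}^2A_{2n-1}$, and type ${}^1D_n$ with $n$ odd and $h_\G$ of order at most $2$. In the latter, $\G^1$ is the spin group of a quadratic space. So in both cases $b_\pi^2=1$ by Proposition~\ref{P:MVW}. The $2$-part of $P/Q$ is cyclic and $p$ is odd, so the inflation--restriction sequence for the inertia group shows that the $2$-part of $H^1(F,P/Q)$ has two generators. Hence $m(\pi)\leq2$.
\end{proof}

\section{Remarks on the remaining cases}\label{S:remarks}

When $p=2$, we do not know the exact value of $\mm(\G_{\ad})$ in types ${}^2A_{2n-1}$, $B_n$, non-split $C_n$, $D_n$ and $E_7$. Proposition~\ref{P:lower} bounds it below, and Lemma~\ref{L:full} bounds it above by $|H^1(F,\cZ)|^{1/2}$, a quantity that grows with $[F:\Q_2]$. We have also not treated the tame toral representations constructed for $p=2$ by J.~Fintzen and D.~Schwein \cite{FiS}, nor the classification in positive characteristic, where the exponential map of Section~\ref{S:weil} is unavailable.

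Finally, $\mm(\G_{\ad})$ is a maximum over all groups with a given adjoint group, and a particular one of them may have multiplicity one although $\mm(\G_{\ad})>1$. This happens for the restriction from $\mathrm{GSO}_{2n}$ to $\mathrm{SO}_{2n}$ \cite{GT}. It also happens for the restriction from $\mathrm U_{2n}$ to $\SU_{2n}$ whenever $p$ is odd: the proof of Proposition~\ref{P:MVW} gives $b_\pi^2=1$ on $\mathrm U_{2n}$, and the $2$-part of $X(\pi)$ is cyclic. For unitary groups, multiplicity one was shown in \cite{AP19} when the number of variables is prime to $p$, or when $F=\Q_p$ with $p$ odd.

\begin{thebibliography}{99}
\bibitem{Adl} J.~D.~Adler, \emph{Refined anisotropic $K$-types and supercuspidal representations}, Pacific J. Math. \textbf{185} (1998).
\bibitem{AP06} J.~D.~Adler and D.~Prasad, \emph{On certain multiplicity one theorems}, Israel J. Math. \textbf{153} (2006).
\bibitem{AP19} J.~D.~Adler and D.~Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019).
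\bibitem{ABPS} A.-M.~Aubert, P.~Baum, R.~Plymen and M.~Solleveld, \emph{The local Langlands correspondence for inner forms of $\SL_n$}, Res. Math. Sci. \textbf{3} (2016).
\bibitem{Ban} D.~Ban, \emph{The $F$-points of reductive groups with simply connected derived subgroups}, arXiv:2612.09970.
\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964).
\bibitem{Bor} M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. \textbf{132} (1998).
\bibitem{Bou} A.~Bourgeois, \emph{Restricting supercuspidal representations via a restriction of data}, Pacific J. Math. \textbf{312} (2021).
\bibitem{BM} A.~Bourgeois and P.~Mezo, \emph{Functoriality for supercuspidal $L$-packets}, arXiv:2109.09552.
\bibitem{Choiy} K.~Choiy, \emph{The local Langlands conjecture for the $p$-adic inner form of $\Sp(4)$}, arXiv:1510.00900.
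\bibitem{ET} M.~Emory and S.~Takeda, \emph{Contragredients and a multiplicity one theorem for general spin groups}, Math. Z. \textbf{303} (2023).
\bibitem{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{FiS} J.~Fintzen and D.~Schwein, \emph{Construction of tame supercuspidal representations in arbitrary residue characteristic}, arXiv:2501.18553.
\bibitem{GT} T.~Gee and O.~Ta\"ibi, \emph{Arthur's multiplicity formula for $\mathrm{GSp}_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. \textbf{6} (2019).
\bibitem{HM} J.~Hakim and F.~Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008).
\bibitem{Hen} G.~Henniart, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques et de leurs sous-groupes distingu\'es cocompacts}, J. Algebra \textbf{236} (2001).
\bibitem{HS} K.~Hiraga and H.~Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012).
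\bibitem{Howe} R.~Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977).
\bibitem{Kal} T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019).
\bibitem{Keys} C.~D.~Keys, \emph{$L$-indistinguishability and $R$-groups for quasisplit groups: unitary groups in even dimension}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987).
\bibitem{Kot} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).
\bibitem{Kud} S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994).
\bibitem{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.
\bibitem{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).
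\bibitem{Nev} M.~Nevins, \emph{Restricting toral supercuspidal representations to the derived group, and applications}, J. Pure Appl. Algebra \textbf{219} (2015).
\bibitem{Rag} M.~S.~Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. \textbf{19} (2004).
\bibitem{Ser} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields, Academic Press, 1977.
\bibitem{Sil} A.~J.~Silberger, \emph{Isogeny restrictions of irreducible admissible representations are finite direct sums of irreducible admissible representations}, Proc. Amer. Math. Soc. \textbf{73} (1979).
\bibitem{SS} T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in Lecture Notes in Math. 131, Springer, 1970.
\bibitem{Yu} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001).
\end{thebibliography}

\end{document}
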